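\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}

\title{Fit Once, Pay Twice:\\ The Exact Cost of Sample Splitting in Randomization
Tests\\ at Every Significance Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To stay exact, a randomization test built on a flexible treatment-effect model
typically refits the model under every simulated assignment, fits it on a
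separate fold, or fits it without the assignments. We determine the worst-case
cost of the last two options. At every fixed significance level, any
randomization test on $n$ units is matched by a test that splits
$(2+\varepsilon)n$ units in half, fits one additive score, and runs a permutation
test with that score. The match holds up to an arbitrarily small loss of power,
simultaneously for all alternatives with small unit-level effects. It requires no
condition on dimension, smoothness, or sparsity. In the worst case each fold needs
$(1-o(1))n$ units. Thus the factor two is sharp, and no constant factor suffices
for an assignment-free additive score. The proof rests on an exact Gaussian
result: every test of a normal mean vector is dominated, at every mean, by a
$z$-test of one data-chosen contrast in an independent replicate.
\end{abstract}

\section{Introduction}

A treatment can matter even when its average effect is zero. It may help one
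group and harm another, or act through one of thousands of recorded covariates.
Flexible regression models can find such patterns, and randomization tests can
turn their output into exact $p$-values. The difficulty is that a model fitted on
the realized assignments cannot simply be held fixed while those assignments are
redrawn.

There are three common responses. One can refit the model for each draw (Guo, Lee
and Toulis, 2025), which allows any statistic. One can fit on one fold and test on
another. Or one can fit without looking at the assignments, as Zheng and Zhang
(2026) do with unsigned estimates of the conditional average treatment effect
(CATE). Their proposal is motivated by the power lost to splitting. To choose
among these options, one needs to know how large that loss can be. The question
goes back to Moran (1973) and Cox (1975), and has been answered for particular
statistics and particular families of alternatives.

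In this article, we answer it for all statistics at once, when unit-level effects
are small. Take any level-$\alpha$ randomization test on $n$ units. We show that a
half-sample split test on $(2+\varepsilon)n$ units, with a single fitted additive
score, has the same level and nearly the same or higher power at every such
alternative. We also show that neither fold can be made smaller. In terms of
sample size, the worst-case efficiency of optimal splitting is therefore exactly
one half, at $\alpha=0.05$ as at any other level. The worst-case efficiency of
assignment-free additive scores is zero.

The key observation concerns a Gaussian vector. One can reveal the vector
gradually, in all directions but one, without changing the conditional null
probability that a given test rejects. What is left is a one-dimensional test of
level $\alpha$, and it can be run on a replicate instead. To transfer this
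argument to experiments of arbitrary dimension, we show that a slightly subsampled
test depends on finitely many asymptotically normal statistics, except on an event
that is rare under the null. A separate score handles that event.

The article proceeds as follows. Section~\ref{sec:related} reviews earlier work,
and Section~\ref{sec:setup} defines the tests. Section~\ref{sec:gauss} gives the
Gaussian result. Section~\ref{sec:main} gives the main theorem and its converse,
and Section~\ref{sec:disc} discusses their scope. All proofs are in
Appendix~\ref{app}.

\section{Related work}\label{sec:related}

Three lines of work bear on our results. The first concerns model-assisted
randomization tests. Rosenbaum (2002) and Zhao and Ding (2021) adjust the
statistic with outcome models. Zhang and Gao (2025) choose the split adaptively,
and Wang and Chan (2026) study asymptotic validity when predictions are frozen.
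Zheng and Zhang (2026) show, in a Gaussian panel model, that the oracle version of
their assignment-free test detects heterogeneity of order $N^{-1/4}$, while an
oracle that knows the signs detects order $N^{-1/2}$. These papers analyze
specific procedures. We compare whole classes of procedures.

The second line concerns the cost of splitting. Cox (1975) computes it when one of
many normal means is nonzero, and our lower bound builds on his example. Kim,
Ramdas, Singh and Wasserman (2021) and Kim and Ramdas (2024) find constant-factor
losses in high-dimensional mean and covariance problems. Gerber, Han and
Polyanskiy (2023) prove that split classifier tests attain minimax rates, up to
constants or logarithms, for several nonparametric classes. The reductions of
Vadhan (2017) and Kothari and Livni (2018) turn a general test into a weak
predictor, at a polynomial cost in sample size. We obtain the sharp constant for a
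general test and for its whole power function.

The third line supplies our tools. The gradual revelation above is Eldan's (2013)
stochastic localization, in the noisy-observation form of El Alaoui and Montanari
(2022). Steering it so that one integral is preserved is a known way to obtain
one-dimensional ``needles''; see Eldan, Koehler and Zeitouni (2022) and Kook and
Vempala (2025). Our contribution there is the comparison of power functions.
Decompositions of polynomials into nearly Gaussian components appear in De and
Servedio (2014), Herry, Malicet and Poly (2024), and, with an ultrafilter
argument, Jones (2026). Lemma~\ref{lem:reg} is a version of this idea. We also use
online-to-batch averaging (Cesa-Bianchi, Conconi and Gentile, 2004) and the
critical-index method (Servedio, 2007).

\section{Setup}\label{sec:setup}

Each of $N$ units has covariates $X_i$, an assignment $A_i\in[J]$, and potential
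outcomes $Y_i(1),\dots,Y_i(J)$. Covariates and outcomes take values in arbitrary
measurable spaces, and there is no interference. Write $W_i=(X_i,Y_i(A_i))$. In a
staggered-adoption experiment with $T$ periods, $J=T+1$, the assignment is the
start time, and the outcome is a trajectory.

Fix $J\ge2$ and positive probabilities $\pi=(\pi_1,\dots,\pi_J)$. In the
\emph{Bernoulli design}, assignments are independent with law $\pi$. In the
\emph{completely randomized design}, they are uniform among allocations with
$N\pi_a$ units in arm $a$, and we only consider sample sizes for which these
counts are integers. All results hold for both designs. We test the sharp null
\[
H_0:\quad Y_i(1)=\dots=Y_i(J)\quad\text{for all }i.
\]
A \emph{randomization test of level $\alpha$} on $n$ units is a measurable
rejection probability $\varphi(W_{[n]},A_{[n]})\in[0,1]$ such that
$\E\varphi(w,\tilde A_{[n]})\le\alpha$ for every fixed $w$, where
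$\tilde A_{[n]}$ follows the design. This includes tests that refit an arbitrary
model under each draw.

To evaluate power, we draw the covariates and potential outcomes i.i.d.\ from a
law $P$, independently of the assignments. Let $\beta_n(\varphi;P)$ denote the
power. Let $P_a$ be the law of $W_i$ given $A_i=a$, and put
$\bar P=\sum_a\pi_aP_a$.

\subsection{Fit-once randomization tests}

\begin{definition}[Fit-once test]\label{def:fit}
Divide the units, independently of the data, into a nuisance fold $\cI_1$ and an
inference fold $\cI_2$, of sizes $N_1$ and $N_2$. A possibly randomized
\emph{learner} receives $W_{[N]}$ and $A_{\cI_1}$. It returns real scores
$h_i(a)$, $i\in\cI_2$, $a\in[J]$, and levels $\alpha_+,\alpha_-\ge0$ with
$\alpha_++\alpha_-\le\alpha$. Let $S(a)=\sum_{i\in\cI_2}h_i(a_i)$ and
\[
p_+=\tilde\PP\{S(\tilde A)\ge S(A)\},\qquad
p_-=\tilde\PP\{S(\tilde A)\le S(A)\},
\]
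where $\tilde A$ is a uniform permutation of $A_{\cI_2}$. The test rejects if
$p_+\le\alpha_+$ or $p_-\le\alpha_-$.
\end{definition}

AIPW and likelihood-ratio scores from a CATE model fitted on $\cI_1$ have this
form. We call the test \emph{assignment-free} if $N_1=0$. The test of $H_0$ in
Zheng and Zhang (2026) is assignment-free in this sense, because the sign selected
for a unit depends on the candidate assignment of that unit only.

\begin{proposition}\label{prop:valid}
For every learner, a fit-once test is a randomization test of level $\alpha$.
\end{proposition}

\section{Sample splitting in the Gaussian experiment}\label{sec:gauss}

We begin with an idealized problem. The two folds are summarized by independent
vectors $G,G'\sim N(\theta,I_d)$, and the null is $\theta=0$. A learner uses $G$
to choose a unit vector $v$ and tail levels $a_+,a_-$. With $Y=\ip{v}{G'}$, the
test rejects if $1-\Phi(Y)\le a_+$ or $\Phi(Y)\le a_-$. Let $\Psi(t;a_+,a_-)$ be
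the probability of this event when $Y\sim N(t,1)$.

\begin{theorem}[Exact domination]\label{thm:gauss}
Let $d\ge1$ and $\alpha\in(0,1)$, and let $\varphi:\R^d\to[0,1]$ be measurable
with $\E_0\varphi(G)\le\alpha$. There is a randomized map $G\mapsto(v,a_+,a_-)$,
with $|v|=1$, $a_\pm\ge0$ and $a_++a_-=\alpha$, such that
\[
\E_\theta\Psi(\ip{v}{\theta};a_+,a_-)\ \ge\ \E_\theta\varphi(G)
\qquad\text{for every }\theta\in\R^d.
\]
\end{theorem}

The benchmark $\varphi$ may be a chi-squared test, a scan over subgroups, or any
calibrated combination of tests. The replicate is tested at level $\alpha$
whatever $G$ shows, so the first fold passes on no significance. It supplies only
a contrast and a division of $\alpha$ between two tails. The theorem says that
this is enough to recover all the power of $\varphi$.

\section{Power of fit-once randomization tests}\label{sec:main}

\subsection{Power comparison}

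\begin{definition}[Small unit-level effects]\label{def:weak}
For $\eta>0$, let $\mathcal P_N(\eta)$ be the set of laws $P$ such that
\[
\bar P\Bigl\{\max_{a\in[J]}\bigl|dP_a/d\bar P-1\bigr|>\eta\Bigr\}\le\eta/N .
\]
\end{definition}

The condition says that one unit's data reveal little about its assignment. It
does not bound the total signal, which can be of order $N\eta^2$, and it does not
restrict the shape of the CATE. For example, take the additive panel model of
Zheng and Zhang (2026) with independent $N(0,\sigma^2)$ errors. Each
$\log(dP_a/dP_b)$ is then affine in the errors. Hence, for fixed $\eta$, the
condition holds for large $N$ whenever the CATE vector satisfies
$\sup_x\|\tau(x)\|_2=o(\sigma/\sqrt{\log N})$. This includes all of their local
alternatives.

\begin{theorem}[Twice the sample suffices]\label{thm:main}
Fix $\pi$, $\alpha\in(0,1)$, and $\varepsilon,\delta>0$. There are $\eta>0$ and
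$n_0$, depending only on these quantities, with the following property. Let
$n\ge n_0$ and $N\ge(2+\varepsilon)n$. For every level-$\alpha$ randomization test
$\varphi$ on $n$ units, there is a level-$\alpha$ fit-once test $\psi$ on $N$
units, with $N_1=\lfloor N/2\rfloor$, such that
\[
\beta_N(\psi;P)\ \ge\ \beta_n(\varphi;P)-\delta
\qquad\text{for every }P\in\mathcal P_N(\eta).
\]
\end{theorem}

The learner depends on $\varphi$ but not on $P$. Consequently, any minimax, Bayes,
or adaptive power guarantee of $\varphi$ within $\mathcal P_N(\eta)$ passes to a
single split test.

\subsection{Both folds are necessary}

\begin{theorem}[Sharpness]\label{thm:lower}
Fix $\pi$ and $\alpha,\varepsilon\in(0,1)$. There are $\delta>0$, an integer $M$,
level-$\alpha$ randomization tests $\varphi_n$, and laws $P_{n,0},\dots,P_{n,M}$
with $\max_a\|dP_a/d\bar P-1\|_\infty=O(n^{-1/2})$, such that the following holds.
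Every sequence of level-$\alpha$ fit-once tests $\psi_n$ with
\[
N\le n/\varepsilon\qquad\text{and}\qquad\min(N_1,N_2)\le(1-\varepsilon)n
\]
satisfies
\[
\liminf_{n\to\infty}\ \max_{0\le j\le M}
\{\beta_n(\varphi_n;P_{n,j})-\beta_N(\psi_n;P_{n,j})\}\ \ge\ \delta .
\]
\end{theorem}

Thus no splitting ratio improves on the factor two, and the equal split is the
only ratio that attains it. Taking $N_1=0$ shows that assignment-free tests cannot
match every test at any constant factor. The alternatives are simple: the outcome
is binary, and the CATE is proportional to one covariate.

\subsection{Construction of the learner}

The proof of Theorem~\ref{thm:main} builds the learner in four steps.
\begin{enumerate}
\item Average $\varphi$ over subsamples of the nuisance fold. Approximate the
average by a function of finitely many homogeneous polynomials $Q_1,\dots,Q_r$ in
the assignment and inclusion indicators. Under the null, these are nearly
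independent standard normal variables.
\item Apply Theorem~\ref{thm:gauss} to this function, with $Q$ in the role of $G$,
to obtain $v$ and the tail levels.
\item Score each inference unit by the derivative of $\sum_jv_jQ_j/\deg Q_j$ with
respect to that unit's assignment. Summed over the inference fold, these scores
play the role of $\ip{v}{G'}$.
\item If a mixture likelihood ratio on the nuisance fold crosses a high threshold,
replace these scores by averaged posterior predictions of the assignments.
\end{enumerate}
The last step is needed because the alternatives need not be contiguous to the
null. An approximation that is accurate under the null may then fail. We show that
whenever it fails, the last step rejects with high probability.

\subsection{Summary of assumptions}

Validity uses only the design. Theorem~\ref{thm:gauss} is exact and has no
regularity conditions. Theorem~\ref{thm:main} uses i.i.d.\ units, fixed arm
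probabilities, and small unit-level effects. Theorem~\ref{thm:lower} covers
additive statistics and folds chosen independently of the data.

\section{Discussion}\label{sec:disc}

When unit-level effects are small, fitting once on half of the sample costs at
most a factor $2+o(1)$ in sample size, and it can cost that much. Any larger loss
is due to the learner and not to the split. Withholding all assignments from an
additive score can cost more than any constant factor. Assignment-free methods can
still be preferable when the outcomes alone say much about the effects, as in the
simulations of Zheng and Zhang (2026).

Our results concern statistical cost. The learner is derived from the benchmark
test, and we do not claim that it is cheap to compute or that a standard CATE
learner attains the bound. The constants $\eta$ and $n_0$ come from a compactness
argument and are not explicit. We have not determined the cost at a fixed level
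when unit-level effects are large, or when the folds are chosen adaptively.

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central
limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} 66.

Cesa-Bianchi, N., Conconi, A. and Gentile, C. (2004). On the generalization
ability of on-line learning algorithms. \emph{IEEE Trans. Inform. Theory} 50.

Cox, D. R. (1975). A note on data-splitting for the evaluation of significance
levels. \emph{Biometrika} 62.

De, A. and Servedio, R. (2014). Efficient deterministic approximate counting for
low-degree polynomial threshold functions. \emph{STOC}.

El Alaoui, A. and Montanari, A. (2022). An information-theoretic view of
stochastic localization. arXiv:2109.00709.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic
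localization scheme. \emph{Geom. Funct. Anal.} 23.

Eldan, R., Koehler, F. and Zeitouni, O. (2022). A spectral condition for spectral
gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related
Fields} 182.

Erd\H{o}s, P. (1945). On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math.
Soc.} 51.

Gerber, P. R., Han, Y. and Polyanskiy, Y. (2023). Minimax optimal testing by
classification. arXiv:2306.11085.

Guo, W., Lee, J. and Toulis, P. (2025). ML-assisted randomization tests for
detecting treatment effects in A/B experiments. arXiv:2501.07722.

Herry, R., Malicet, D. and Poly, G. (2024). Limit distributions for polynomials
with independent and identically distributed entries. arXiv:2412.06749.

Jones, C. (2026). Regularity lemma for Gaussian polynomials. arXiv:2610.16180.

Kim, I. and Ramdas, A. (2024). Dimension-agnostic inference using cross
U-statistics. \emph{Bernoulli} 30.

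Kim, I., Ramdas, A., Singh, A. and Wasserman, L. (2021). Classification accuracy
as a proxy for two-sample testing. \emph{Ann. Statist.} 49.

Kook, Y. and Vempala, S. (2025). The localization method for high-dimensional
inequalities. arXiv:2512.10848.

Kothari, P. and Livni, R. (2018). Agnostic learning by refuting. arXiv:1709.03871.

Moran, P. A. P. (1973). Dividing a sample into two parts: a statistical dilemma.
\emph{Sankhy\=a A} 35.

Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of
functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171.

Nualart, D. and Peccati, G. (2005). Central limit theorems for sequences of
multiple stochastic integrals. \emph{Ann. Probab.} 33.

Peccati, G. and Tudor, C. (2005). Gaussian limits for vector-valued multiple
stochastic integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII}.

Rosenbaum, P. R. (2002). Covariance adjustment in randomized experiments and
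observational studies. \emph{Statist. Sci.} 17.

Servedio, R. (2007). Every linear threshold function has a low-weight
approximator. \emph{Comput. Complexity} 16.

Vadhan, S. (2017). On learning vs.\ refutation. \emph{COLT}.

Wang, R. and Chan, K. C. G. (2026). Randomization inference with general
prediction models. arXiv:2612.20424.

Zhang, Y. and Gao, Z. (2025). Adaptive sample splitting for randomization tests.
arXiv:2504.21572.

Zhao, A. and Ding, P. (2021). Covariate-adjusted Fisher randomization tests for
the average treatment effect. \emph{J. Econometrics} 225.

Zheng, F. and Zhang, Y. (2026). Fit CATE once: model-assisted randomization tests
without sample splitting. arXiv:2605.09116.
\endgroup

\appendix
\section{Technical proofs}\label{app}

Write $z_q=\Phi^{-1}(q)$. Choose $e:[J]\to\R^{J-1}$ with $\sum_a\pi_ae(a)=0$ and
$\sum_a\pi_ae(a)e(a)^\top=I$, and put $B=\max_a|e(a)|\ge1$. Every function on
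$[J]$ is affine in $e(a)$. Hence, up to a constant, every additive statistic has
the form $S=\sum_i\ip{g_i}{e(A_i)}$.

We use one fact about permutations. Let $\bar g$, $\bar e$ and $\hat\Sigma$ be the
empirical means of the $g_i$ and $e(A_i)$ and the empirical covariance of the
$e(A_i)$ over $k$ units. When their assignments are permuted, $S$ has
\begin{equation}\label{eq:perm}
\text{mean }\ \Bigl\langle\sum_ig_i,\bar e\Bigr\rangle
\qquad\text{and variance }\
s^2=\frac{k}{k-1}\sum_i(g_i-\bar g)^\top\hat\Sigma(g_i-\bar g).
\end{equation}
By Bolthausen (1984), its standardized law is within Kolmogorov distance
$CB\max_i|g_i-\bar g|/s$ of $N(0,1)$.

\subsection{Proof of Proposition~\ref{prop:valid}}

Fix $W_{[N]}$ and let the assignments follow the design. Condition on the folds,
$A_{\cI_1}$, the learner's randomness, and the arm counts in $\cI_2$. The scores
and levels are then fixed, and $A_{\cI_2}$ is uniform over its permutations. So
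$p_\pm\le\alpha_\pm$ has probability at most $\alpha_\pm$. \qed

\subsection{Proof of Theorem~\ref{thm:gauss}}

\paragraph{1. One dimension.}
We recall a classical fact. Any test $\chi$ of size at most $\alpha$ based on
$Y\sim N(t,1)$ is dominated at every $t$ by the two-tailed test $\chi_a$ with
levels $(a,\alpha-a)$, for some $a\in[0,\alpha]$.

To see this, first mix $\chi$ with the constant $1$ so that its size is $\alpha$.
The map $a\mapsto\E_0[Y\chi_a]$ is continuous and has derivative
$z_{1-a}-z_{\alpha-a}>0$. By the Neyman--Pearson lemma, its range contains
$\E_0[Y\chi]$. Choose the unique matching $a$, which is a measurable choice. If
$a\in\{0,\alpha\}$, then $\chi=\chi_a$ almost everywhere. Otherwise let $\ell$ be
the affine function that agrees with $e^{ty}$ at the two critical values. By
convexity, $(\chi_a-\chi)(e^{ty}-\ell)\ge0$. Since $\E_0[(\chi_a-\chi)\ell]=0$, we
get $\E_t\chi_a\ge\E_t\chi$.

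\paragraph{2. Localization.}
Fix an integer $K$ and put $h=K^{-3/4}$. The learner generates noisy observations
$U_1,\dots,U_K$ of $G$. Let $\cG_t=\sigma(U_1,\dots,U_t)$. At step $t$, let $w_t$
be the unit vector along $\operatorname{Cov}_0(G,\varphi(G)\mid\cG_{t-1})$, or a
fixed unit vector if this covariance vanishes. Set
\[
\Pi_t=I-w_tw_t^\top,\qquad U_t=\sqrt h\,\Pi_tG+\zeta_t,
\]
with independent $\zeta_t\sim N(0,I_d)$. By Bayes' rule, under $\theta$,
\begin{equation}\label{eq:post}
G\mid\cG_t\sim N(b_t+C_t\theta,\ C_t),\qquad
C_t^{-1}=I+h\sum_{s\le t}\Pi_s,\qquad
b_t=\sqrt h\,C_t\sum_{s\le t}\Pi_sU_s .
\end{equation}

Let $M_t=\E_0[\varphi(G)\mid\cG_t]$. Under the null and given $\cG_{t-1}$, the
pair $(G,U_t)$ is Gaussian. Its canonical correlations are at most $\sqrt h$,
because $C_{t-1}\preceq I$. Conditional expectation therefore maps Hermite
polynomials of degree $k$ in $G$ to those of degree $k$ in $U_t$, with norm at
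most $h^{k/2}$. The increment $M_t-M_{t-1}$ has no part of degree zero. It has no
part of degree one either, since $\Pi_tw_t=0$ makes $U_t$ conditionally
uncorrelated with $\varphi(G)$. Hence $\E_0(M_t-M_{t-1})^2\le h^2$, and
\begin{equation}\label{eq:level}
\E_0(M_K-M_0)^2\le Kh^2=K^{-1/2},\qquad M_0\le\alpha .
\end{equation}

Next, $C_K^{-1}=(1+Kh)I-h\sum_tw_tw_t^\top$. The matrix $h\sum_tw_tw_t^\top$ has
trace $Kh$, so at most one of its eigenvalues exceeds $Kh/2$. Thus
$C_K=cvv^\top+C_\perp$, where $|v|=1$, $c\le1$, $C_\perp v=0$, and
$\|C_\perp\|_{\rm op}\le2K^{-1/4}$.

\paragraph{3. Substituting the replicate.}
Let $Y=\ip{v}{G'}$, and use fresh standard normal variables $\zeta,\zeta'$ to form
\[
\tilde G=b_K+\{cY+(c-c^2)^{1/2}\zeta\}v+C_\perp^{1/2}\zeta' .
\]
Given $\cG_K$, its law is $N(b_K+c\ip{v}{\theta}v,\,C_K)$. The mean differs from
that in \eqref{eq:post} by $C_\perp\theta$. So the total variation distance
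between the two laws is at most $|C_\perp^{1/2}\theta|\le2|\theta|K^{-1/8}$.

Consider the test $\min(1,\alpha/M_K)\,\varphi(\tilde G)$. Given $\cG_K$, it is a
randomized test based on $Y$ of size at most $\alpha$. By \eqref{eq:level} and the
Cauchy--Schwarz inequality, the first factor reduces the power by at most
\[
\alpha^{-1}\E_\theta(M_K-\alpha)_+\le\alpha^{-1}e^{|\theta|^2/2}K^{-1/4}.
\]
Applying Step 1 conditionally on $\cG_K$ gives a learner whose power at each
$\theta$ is at least $\E_\theta\varphi-o(1)$ as $K\to\infty$.

\paragraph{4. Passing to the limit.}
The null laws of $(G,v,a_+)$ have a fixed first marginal, and $(v,a_+)$ lies in a
compact set. Take a weakly convergent subsequence. The power equals
\[
\E_0\bigl[e^{\ip{\theta}{G}-|\theta|^2/2}\,
\Psi(\ip{v}{\theta};a_+,\alpha-a_+)\bigr].
\]
The integrand is continuous and is bounded by an integrable function of $G$. So
the power converges for every $\theta$. The conditional law of $(v,a_+)$ given $G$
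under the limit is the required learner. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Conditioning on the covariates and outcomes leaves a finite model. We state the
result for that model as Proposition~\ref{prop:pool} and deduce the theorem. We
then prove the proposition from three lemmas. Lemma~\ref{lem:rare} handles events
that are rare under the null. Lemma~\ref{lem:clt} gives normal limits, and
Lemma~\ref{lem:reg} reduces a polynomial to finitely many components.

\paragraph{Notation.}
A \emph{pool} consists of $m$ units with independent assignments,
\[
\PP_u(A_i=a)=\pi_a\{1+\ip{u_i}{e(a)}\},\qquad\text{so that }\E_ue(A_i)=u_i .
\]
We always assume $\max_i|u_i|\le1/(2B)$. Define
\[
\mathcal U_m(\eta)=\Bigl\{u:\max_i|u_i|\le\eta,\
\Bigl|\sum_iu_i\Bigr|\le\eta\sqrt m\Bigr\},
\qquad Z=m^{-1/2}\sum_{i=1}^me(A_i).
\]
Give each unit an independent clock $V_i\sim\mathrm{Unif}[0,1]$. Let $D_t$ record
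the units with $V_i\le t$ and their assignments, and put $H=\{i:V_i>1/2\}$. Let
$\cF$ be generated by the clocks, the assignments outside $H$, and external
randomness.

A \emph{rule} is an $\cF$-measurable choice of $g=(g_i)_{i\in H}$ and
$\alpha_\pm\ge0$ with $\alpha_++\alpha_-\le\alpha$. Put
$S=\sum_{i\in H}\ip{g_i}{e(A_i)}$ and $\|g\|^2=\sum_i|g_i|^2$. Given constants
$R,\varsigma,\gamma>0$, the rule \emph{succeeds} if one of the following holds.
\begin{enumerate}
\item[(S1)] $\|g\|=1$, $\alpha_+=\alpha$, and $S\ge R$.
\item[(S2)] The numbers $|\|g\|-1|$, $\max_i|g_i|$ and $m^{-1/2}|\sum_ig_i|$ are
at most $\varsigma$, and either $1-\Phi(S)\le\alpha_+-\gamma$ or
$\Phi(S)\le\alpha_--\gamma$.
\end{enumerate}

\begin{proposition}\label{prop:pool}
Fix $\alpha,\delta\in(0,1)$, $p_0\in(0,1/2)$ and $R,\varsigma>0$, and put
$\gamma=\alpha\delta/3$. Let $\lambda\ge0$ be a bounded Lipschitz function with
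mean one under $N(0,I_{J-1})$. There are $\eta'>0$ and $m_0$ such that, for
$m\ge m_0$ and every $\varphi_0=\varphi_0(D_{p_0})\in[0,1]$ with
$\E_0\varphi_0\le\alpha$, some rule satisfies
\[
\E_u[\lambda(Z)\one_{\{\text{success}\}}]\ge
\E_u\varphi_0-6\|\lambda\|_\infty\delta
\qquad\text{for all }u\in\mathcal U_m(\eta').
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to bound the loss by a multiple of $\delta$ that depends only on
$\varepsilon$ and $J$.

\emph{Embedding a pool.} Choose $\kappa\in(0,1)$ and $p_0<1/2$ with
$p_0(1-\kappa)(2+\varepsilon)>1$, and let $m=\lfloor(1-\kappa)N\rfloor$. The
learner draws $m$ clocks. It identifies the indices outside $H$ with distinct
units of $\cI_1$, and those in $H$ with distinct units of $\cI_2$, without using
the data. This is possible with probability $1-o(1)$. Otherwise it takes any $m$
distinct units as the pool and does not reject. By exchangeability, the pool has
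the law of the first $m$ units and is independent of the clocks. Inference units
outside $H$ receive score zero.

\emph{Success implies rejection.} Let $\bar e$ be the mean of $e(A_i)$ over
$\cI_2$. In both designs, $\sqrt{N_2}\,|\bar e|\le C_0:=\sqrt{J/\delta}$ with
probability at least $1-\delta$. On this event $\hat\Sigma=I+o(1)$. Under (S1),
the permutation mean in \eqref{eq:perm} is at most $C_0$ and the variance is at
most $2$. Chebyshev's inequality gives $p_+\le\alpha$ if $R=C_0+\sqrt{2/\alpha}$.
Under (S2), since $m\le2N_2$, the mean is $O(C_0\varsigma)$ and the variance is
$1+O(\varsigma)+o(1)$. For small $\varsigma$ and large $N$, the permutation law is
then within Kolmogorov distance $\gamma$ of $N(0,1)$, and the test rejects.

\emph{The benchmark.} From $D_{p_0}$, draw a uniform ordered $n$-tuple of distinct
units. Under complete randomization, restrict to tuples with $n\pi_a$ units in arm
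$a$. Let $\varphi_0$ be the average of $\varphi$ over this draw, and let
$\varphi_0=0$ if no tuple exists.

Suppose for now that the pool has Bernoulli assignments. A tuple exists with
probability $1-o(1)$, by the choice of $p_0$. Given the tuple, its assignments
follow the design on $n$ units, by symmetry. Hence $\E_0\varphi_0\le\alpha$ for
every fixed $W$. Since the draw does not use $W$, the mean of $\varphi_0$ under
$P$ is $\beta_n(\varphi;P)-o(1)$.

Round $\varphi_0$ down to a multiple of $\delta$. As $W$ varies, only finitely
many functions of $D_{p_0}$ arise. Fixing a rule from Proposition~\ref{prop:pool}
for each of them defines a measurable learner.

Given $W$, the Bernoulli assignments have law $\PP_u$ with
$u_i=\E[e(A_i)\mid W_i]$. The $u_i$ are i.i.d.\ and centered, $|u_i|\le B$, and
$|u_i|^2=\sum_a\pi_a\{dP_a/d\bar P(W_i)-1\}^2$. For $P\in\mathcal P_N(\eta)$ and
$\eta\le\eta'$, it follows that
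\[
\PP\{u\notin\mathcal U_m(\eta')\}\le\eta+(\eta^2+B^2\eta)/\eta'^2 .
\]
This is at most $\delta$ for small $\eta$. Under Bernoulli assignments, therefore,
\begin{equation}\label{eq:weighted}
\E[\lambda(Z)\one_{\{\text{success}\}}]\ge
\beta_n(\varphi;P)-(6\|\lambda\|_\infty+2)\delta-o(1).
\end{equation}

\emph{The two designs.} For the Bernoulli design, take $\lambda\equiv1$. Complete
randomization is the Bernoulli design conditioned on $\sum_{i\le N}e(A_i)=0$.
Relative to the Bernoulli law, the pool then has density
\[
\frac{\PP\{\sum_{i>m}e(A_i)=-\sqrt m\,Z\mid Z\}}{\PP\{\sum_{i\le N}e(A_i)=0\}}
=\lambda(Z)+o(1),\qquad
\lambda(y)=\kappa^{-(J-1)/2}e^{-(1-\kappa)|y|^2/(2\kappa)} .
\]
The error is uniform, by the local limit theorem for multinomial counts. This
$\lambda$ has Gaussian mean one. In both designs, the left side of
\eqref{eq:weighted} is thus the probability of success up to $o(1)$. All the
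$o(1)$ terms are uniform in $N$, $\varphi$ and $P$, which completes the proof.
\end{proof}

\subsubsection{Rare events}

From now on, fix $p\in(p_0,1/2)$.

\begin{lemma}\label{lem:rare}
Given $\delta$, $R$ and $p$, there is $\alpha_*>0$ such that the following holds
for large $m$. For every event $E$ determined by $D_p$ with
$\PP_0(E)\le\alpha_*$, there are an event $\Omega\in\cF$ and a rule such that, for
all $u$,
\begin{enumerate}
\item[(i)] $\PP_u\{\Omega\text{ occurs and (S1) fails}\}\le\delta$;
\item[(ii)] $\PP_u(\Omega)\ge1-\delta$ whenever $\PP_u(E)\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finitely supported prior $\nu$ on $u$ and a constant $\ell>0$, define
\[
L_t^\nu=\int\prod_{i:V_i\le t}\{1+\ip{u_i}{e(A_i)}\}\,\nu(du),
\qquad
\Omega_\nu=\Bigl\{\max_{t\le1/2}\log L_t^\nu\ge\ell\Bigr\}.
\]

\emph{Step 1: for large $\ell$, every $\Omega_\nu$ has a rule satisfying (i).}
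Put $\delta'=\delta/4$. Condition on $k=m-|H|$, which lies in $[m/3,2m/3]$ with
probability at least $1-\delta'$. Reveal the units $i_1,\dots,i_k$ outside $H$ in
clock order. For each unit $i$ not revealed before step $j$, let $b_{j,i}$ be the
$\nu$-posterior mean of $u_i$ given the first $j-1$ assignments. Once the log
likelihood ratio has reached $\ell$, set all later $b_{j,i}$ to zero. Put
$y_j=\ip{b_{j,i_j}}{e(A_{i_j})}\in[-\frac12,\frac12]$. On $\Omega_\nu$ we have
$\sum_j\log(1+y_j)\ge\ell$.

Fix the true $u$. Let $d_j$ and $c_j$ be the averages of $\ip{b_{j,i}}{u_i}$ and
$|b_{j,i}|^2$ over the units not revealed before step $j$, and put
$\Gamma=\sum_jc_j$. Given the first $j-1$ steps, $y_j$ has mean $d_j$ and second
moment at least $c_j/2$. Since $\sqrt{1+y}\le1+y/2-y^2/16$ for $|y|\le1/2$, the
product $\prod_j\sqrt{1+y_j}\,e^{-d_j/2+c_j/32}$ has mean at most one. Hence, on
$\Omega_\nu$ and outside an event of probability $\delta'$,
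\[
\sum_jd_j\ge\ell-2\log(1/\delta')+\Gamma/16 .
\]
Let $\hat d_j$ be the average of $\ip{b_{j,i}}{u_i}$ over $H$. Given the first
$j-1$ steps, $H$ is a simple random sample of the unrevealed units. So $\hat d_j$
has mean $d_j$ and variance at most $c_j/|H|$. It follows that
$\E\sum_j(\hat d_j-d_j)^2/c_j\le2$, with $0/0=0$. By the Markov and
Cauchy--Schwarz inequalities, outside another event of probability $\delta'$,
\[
\Bigl|\sum_j(\hat d_j-d_j)\Bigr|\le\sqrt{2\Gamma/\delta'}\le\Gamma/32+16/\delta'.
\]
Set $g_i=|H|^{-1}\sum_jb_{j,i}$ for $i\in H$. Then
$\|g\|^2\le km\Gamma/|H|^2\le6\Gamma$. Let
$\ell'=\ell-2\log(1/\delta')-16/\delta'$, which is positive for large $\ell$. On
$\Omega_\nu$ and outside the exceptional events, $g\ne0$ and
\[
\ip{g}{u}=\sum_j\hat d_j\ge\ell'+\Gamma/32\ge\sqrt{\ell'/48}\,\|g\|.
\]
The rule uses $g/\|g\|$, $\alpha_+=\alpha$ and $\alpha_-=0$. Given $\cF$, its
statistic has mean $\ip{g}{u}/\|g\|$ and variance at most $3/2$. Chebyshev's
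inequality gives (i) once $\ell$ is large in terms of $R$ and $\delta$.

\emph{Step 2: every prior on $\mathcal C=\{u:\PP_u(E)\ge\delta\}$ detects one of
its support points.} Let $\nu$ be supported on $\mathcal C$, and write $\E_\nu$
for expectation under the mixture. Then $I(t)=\E_\nu\log L^\nu_t$ is the
Kullback--Leibler divergence of the mixture law of $D_t$ from its null law. By
data processing, $I(p)\ge I_0:=\delta\log(1/\alpha_*)-\log2$, which is positive
for small $\alpha_*$.

Let $1+y_i(A_i)$ be the ratio of the values of $L_t^\nu$ with unit $i$ included
and excluded. Differentiating in each inclusion probability gives
$I'(t)=\sum_i\E_\nu\log(1+y_i)$. The Efron--Stein inequality gives
$\Var_u(\log L^\nu_t)\le\sum_i\E_u\log^2(1+y_i)$. Under the mixture and given the
other revealed units, $A_i$ has law $\pi_a\{1+y_i(a)\}$, where
$\sum_a\pi_ay_i(a)=0$ and $|y_i|\le1/2$. On this range,
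\[
(1+y)\log^2(1+y)\le y^2\le3\{(1+y)\log(1+y)-y\}.
\]
Therefore $\int\Var_u(\log L_t^\nu)\,\nu(du)\le3I'(t)$.

Since $\int_p^{1/2}I'/I^2\le1/I_0$, some $t\in[p,1/2]$ has
$3I'(t)\le\omega I(t)^2$, where $\omega=3/\{I_0(1/2-p)\}$. Put
$h_u=\E_u\log L^\nu_t$, whose $\nu$-mean is $I(t)$. The integral of $h_u$ over
$\{h_u\ge I(t)/2\}$ is at least $I(t)/2$, so that of $h_u^2$ is at least
$I(t)^2/4$. Hence some support point has $h_u\ge I(t)/2$ and
$\Var_u(\log L_t^\nu)\le4\omega h_u^2$. At this point,
$\PP_u(\log L_t^\nu\ge I_0/4)\ge1-16\omega$. Choose $\alpha_*$ so small that
$16\omega\le\delta/2$ and $I_0/4\ge\ell+\log(2/\delta)$.

\emph{Step 3: uniformity.} Let $\mathcal B$ be the set of support points of $\nu$
with $\PP_u(\Omega_\nu)<1-\delta/2$. Suppose $\nu(\mathcal B)\ge\delta/2$. The
likelihood ratio of $\nu(\cdot\mid\mathcal B)$ is then at most
$(2/\delta)L_t^\nu$, and Step 2 for this prior contradicts the definition of
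$\mathcal B$. Hence $\int\PP_u(\Omega_\nu)\,\nu(du)\ge1-\delta$ for every finitely
supported $\nu$ on $\mathcal C$.

There are only finitely many distinct events $\Omega_\nu$, since each depends only
on the ordered list of units outside $H$ and their assignments. By the minimax
theorem, some random choice among them has probability at least $1-\delta$ under
every $u\in\mathcal C$. Make this choice with external randomness, and use the
corresponding rule from Step 1. If $\mathcal C$ is empty, take $\Omega$ empty.
\end{proof}

\subsubsection{Diffuse components}

Encode $D_p$ by $z=(z_1,\dots,z_m)$, where $s_i=\one_{\{V_i\le p\}}$ and
\[
z_i=\Bigl(\frac{s_i-p}{\sqrt{p(1-p)}},\ x_i\Bigr)\in\R^J,\qquad
x_i=\frac{s_ie(A_i)}{\sqrt p}.
\]
Under $\PP_u$, $z_i$ has mean $\mu_i=(0,\sqrt p\,u_i)$ and covariance
$I+O(|u_i|)$. Put $Z_0=m^{-1/2}\sum_ix_i$.

We use tensors whose indices are pairs (unit, coordinate), with the Euclidean norm
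$\|\cdot\|$. A tensor is \emph{off-diagonal} if it vanishes whenever two indices
belong to the same unit. For $f$ of order $k$, write $f(z^k)=\ip{f}{z^{\otimes k}}$.
Let $f(z^{k-l},\cdot)$ be the tensor of order $l$ obtained by contracting $k-l$
slots with $z$. If $\xi_1,\dots,\xi_m$ are independent, centered and uniformly
bounded, and $f$ is off-diagonal, then
\begin{equation}\label{eq:L2}
\E f(\xi^k)^2\le C\|f\|^2,
\end{equation}
because only pairs of entries on the same set of units contribute.

Every function of $z_i$ is affine in $z_i$. So every function of $D_p$ is a sum of
terms $f_k(z^k)$ with $f_k$ symmetric and off-diagonal, and its degree is the
largest $k$ that occurs. Under $\PP_0$ these terms are orthogonal, with squared
norms $k!\|f_k\|^2$.

A bounded sequence of off-diagonal tensors of order $k$, indexed by $m$, is
\emph{diffuse} in either of two cases:
\begin{itemize}
\item $k=1$ and its largest entry tends to zero;
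\item $k\ge2$ and $\sup\ip{f}{g\otimes h}\to0$, where $g,h$ range over unit
tensors on complementary nonempty sets of slots.
\end{itemize}
In both cases, the entries that involve any one unit have norm $o(1)$, uniformly
over units. Symmetrization preserves diffuseness.

\begin{lemma}\label{lem:clt}
(a) Let $\xi_1,\dots,\xi_m$ be independent centered vectors of fixed dimension.
Suppose that their possible values have probabilities bounded away from zero, and
that their covariances tend to $I$ uniformly. If $f_1,\dots,f_r$ are diffuse and
the covariance matrix of $(f_j(\xi^{k_j}))_{j\le r}$ converges, then this vector
converges to a normal law, with all moments.

(b) Let $\xi=z-\mu$ under $\PP_u$, with $\max_i|u_i|\to0$. Let $f,f'$ be symmetric
and diffuse, of orders $k,k'\ge l\ge1$. Let $\omega_i\equiv1$ or
$\omega_i=2\cdot\one_{\{i\in H\}}$. Let $\Gamma$ be the inner product of
$f(\xi^{k-l},\cdot)$ and $f'(\xi^{k'-l},\cdot)$ in which entries on units
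$i_1,\dots,i_l$ have weight $\omega_{i_1}\cdots\omega_{i_l}$. Then
$\Gamma=(k-l)!\ip{f}{f'}+o_p(1)$ if $k=k'$, and $\Gamma=o_p(1)$ otherwise.
\end{lemma}

\begin{proof}
(a) Whitening the $\xi_i$ changes each tensor by $o(1)$ in norm, so assume that
their covariances equal $I$. We use two results of Mossel, O'Donnell and
Oleszkiewicz (2010, Section 3) for multilinear polynomials of bounded degree in
such vectors. First, every $L^q$ norm with $q<\infty$ is bounded by a constant
times the $L^2$ norm (hypercontractivity). Second, if the variance is bounded and
the coefficients involving each unit have uniformly vanishing norm, then replacing
the $\xi_i$ by standard Gaussian vectors does not change the limit law.

Apply the second result to linear combinations. For Gaussian inputs, joint
normality holds if the covariances converge and all contractions
$f_j\otimes_lf_j$, $0<l<k_j$, of the symmetrized tensors tend to zero in norm
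(Nualart and Peccati, 2005; Peccati and Tudor, 2005). Each such norm is at most
$\|f_j\|\sup\ip{f_j}{g\otimes h}\to0$. Hypercontractivity gives convergence of
moments.

(b) The tensors are off-diagonal and $\E\omega_i=1$, so $\E\Gamma$ has the stated
value up to $o(1)$. Attach to each unit $2l$ independent vectors of fair signs,
each multiplied by $\sqrt{\omega_i}$. Contract $f(\xi^{k-l},\cdot)$ and
$f'(\xi^{k'-l},\cdot)$ with the first $l$ of these vectors to get $T_1,T_1'$, and
with the last $l$ to get $T_2,T_2'$. Then $\E\Gamma=\E T_1T_1'$ and
$\E\Gamma^2=\E T_1T_1'T_2T_2'$. The four variables are diffuse forms in the
enlarged unit vectors, and the two pairs are uncorrelated. By (a), the pairs are
asymptotically independent and their moments converge. Hence $\Var\Gamma\to0$.
\end{proof}

\begin{lemma}\label{lem:reg}
Work under $\PP_0$. Let $X_m$ be functions of $D_p$ of bounded degree and bounded
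$L^2$ norm, and let $\epsilon>0$. Along a subsequence, there are symmetric diffuse
tensors $f_1,\dots,f_r$ with $r\ge1$, a list $z_*$ of the vectors $z_i$ of a fixed
number of distinct units, and a fixed polynomial $F$, with the following
properties. The variables $Q_j=f_j(z^{k_j})$ and the coordinates of $Z_0$ are
asymptotically orthonormal, and $\limsup\|X_m-F(Q,Z_0,z_*)\|_2\le\epsilon$.
\end{lemma}

\begin{proof}
Take all limits along a fixed nonprincipal ultrafilter. Call a sequence
\emph{reducible} if, for every $q<\infty$, it can be approximated arbitrarily well
in limiting $L^q$ norm by fixed polynomials in finitely many diffuse forms and
finitely many vectors $z_i$. By H\"older's inequality, sums and products of
reducible sequences are reducible. By hypercontractivity, so are $L^2$ limits
within a fixed degree.

We show by induction on $k$ that every $L^2$-bounded sequence of degree $k$ is
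reducible. The case $k=0$ is clear, and it remains to treat $f(z^k)$. Bounded
sequences of symmetric off-diagonal tensors of order $k$, modulo null sequences,
form a Hilbert space under $\lim\ip{\cdot}{\cdot}$. For $k=1$, let $\mathcal D$ be
the closed span of the sequences supported on one unit. For $k\ge2$, let it be the
closed span of the sequences $\Pi(g\otimes h)$. Here $g,h$ are bounded, of orders
$l$ and $k-l$ with $0<l<k$, and $\Pi$ is the orthogonal projection onto symmetric
off-diagonal tensors.

Every element of $\mathcal D^\perp$ is diffuse: test it against the unit, or the
pair $g,h$, that attains the maximum for each $m$. So it suffices to show that the
generators of $\mathcal D$ are reducible. For $k=1$ this is immediate. For $k\ge2$
we may take $g,h$ off-diagonal. Then
\[
g(z^l)\,h(z^{k-l})-\Pi(g\otimes h)(z^k)
\]
consists of the terms in which the two factors share a unit. It has degree less
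than $k$, and it is bounded in $L^2$ by hypercontractivity. The induction
hypothesis applies to it and to both factors. This completes the induction.

Now take an approximation of $X_m$. Apply Gram--Schmidt to its symmetrized diffuse
tensors within each order. At order one, start with the coordinates of $Z_0$, and
add a further diffuse tensor if needed to have $r\ge1$. Any two sequences of units
are either equal or distinct along the ultrafilter. Finally, pass to a subsequence
that realizes the finitely many limits involved.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:pool}}

Suppose the proposition is false. Then there are a sequence $m\to\infty$, numbers
$\eta_m\to0$, and tests $\varphi_0$ for which every rule violates the bound
somewhere in $\mathcal U_m(\eta_m)$. We construct rules along a subsequence and
derive a contradiction. Below, $G_0,G_0'$ are independent standard normal vectors
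of the appropriate dimensions.

\paragraph{1. Reduction to a Gaussian test.}
The record $D_{p_0}$ is obtained from $D_p$ by keeping each unit independently
with probability $\rho=p_0/p<1$. So $\bar\varphi=\E_u[\varphi_0\mid D_p]$ does not
depend on $u$. Encode $D_{p_0}$ by vectors $z_i'$ defined like $z_i$. A direct
calculation gives $\E[z_i'\mid z_i]=\Delta z_i$, where $\Delta$ is diagonal with
entries $\{\rho(1-p)/(1-p_0)\}^{1/2}$ and $\rho^{1/2}$. Hence the part of
$\bar\varphi$ of degree above $D$ has null $L^2$ norm at most $\rho^{D/2}$.

Apply Lemma~\ref{lem:reg} to the remaining part, with $D$ large. Clip the
polynomial to $[0,1]$, and project its arguments onto a large ball. This gives a
fixed Lipschitz function $F$ with values in $[0,1]$ such that, under $\PP_0$,
\begin{equation}\label{eq:approx}
\limsup\|\bar\varphi-F(Q,Z_0,z_*)\|_2\le\min\{\gamma,\ \delta\sqrt{\alpha_*}/2\}.
\end{equation}
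Deleting the entries that involve the units of $z_*$ changes each diffuse tensor
by $o(1)$. By Lemma~\ref{lem:clt}(a), $(Q,Z_0)$ is therefore asymptotically
standard normal and independent of $z_*$.

Define $\varphi^*(q)=\E_0F(q,G_0',z_*)$ on $\R^r$. Its Gaussian size is at most
$\alpha+\gamma$. Multiply it by $(\alpha-2\gamma)/(\alpha+\gamma)\ge1-\delta$, and
apply Theorem~\ref{thm:gauss} at level $\alpha-2\gamma$. We obtain a randomized
map $q\mapsto(v,a_+,a_-)$. Let $\varpi_\theta(q)$ be the mean of
$\Psi(\ip{v}{\theta};a_+,a_-)$ at input $q$. Choose $\sigma>0$ such that
$N(0,(1+\sigma^2)I_r)$ is within $\delta$ of $N(0,I_r)$ in total variation, and
put $\tilde\varpi_\theta(q)=\E\varpi_\theta(q+\sigma G_0')$. These functions are
$(1/\sigma)$-Lipschitz, and
\begin{equation}\label{eq:gausspower}
\E\tilde\varpi_\theta(\theta+G_0)\ge\E\varphi^*(\theta+G_0)-2\delta
\qquad\text{for all }\theta\in\R^r .
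\end{equation}

\paragraph{2. The rule.}
We first define a \emph{regular rule}. Feed $Q+\sigma G_0'$ to the map above, and
set $\alpha_\pm=a_\pm+\gamma$. Let $\nabla_j=f_j(z^{k_j-1},\cdot)$, and let
$\nabla^x_{j,i}\in\R^{J-1}$ be its block corresponding to $x_i$. For $i\in H$, put
\[
g_i^\circ=2\sqrt p\sum_jv_j\nabla^x_{j,i},\qquad
g_i=g_i^\circ+\bigl\{(1-\|g^\circ\|^2)_+/|H|\bigr\}^{1/2}\zeta_i ,
\]
where the $\zeta_i$ are independent fair signs times a fixed unit vector.

Next choose $\epsilon_m\to0$ so slowly that the event
\[
E'=\Bigl\{\bigl|\,\|f_j(z^{k_j-l},\cdot)\|^2-(k_j-l)!/k_j!\,\bigr|>\epsilon_m
\text{ for some }j\text{ and }0<l<k_j\Bigr\}
\]
has null probability $o(1)$. This is possible by Lemma~\ref{lem:clt}(b), since
$k_j!\|f_j\|^2\to1$. Let $E=E'\cup\{|\bar\varphi-F(Q,Z_0,z_*)|>\delta\}$. By
\eqref{eq:approx}, $\PP_0(E)\le\alpha_*$ for large $m$. Our final rule is the rule
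of Lemma~\ref{lem:rare} on $\Omega$, and the regular rule off $\Omega$.

Let $u\in\mathcal U_m(\eta_m)$ violate the bound for this rule. Under $\PP_u$, $Z$
converges to $N(0,I)$, so $\E_u\lambda(Z)\to1$. If $\PP_u(E)\ge\delta$, the rule
succeeds with probability at least $1-2\delta$ by Lemma~\ref{lem:rare}, and the
bound holds for large $m$. We may therefore assume $\PP_u(E)<\delta$ for all $m$.

\paragraph{3. The alternative acts as a shift.}
Write $z=\mu+\xi$. We claim that
\begin{equation}\label{eq:contr}
\|f_j(\mu^{k_j-l},\cdot)\|\to0\qquad\text{for all }j\text{ and }0<l<k_j .
\end{equation}
If not, pass to a subsequence on which all these norms converge in $[0,\infty]$
and some limit is nonzero. For the corresponding $f=f_j$ and $k=k_j$, take the
largest $l<k$ with a nonzero limit, and put $w=f(\mu^{k-l},\cdot)$. By the
binomial expansion, \eqref{eq:L2}, and the maximality of $l$,
\[
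f(z^{k-l},\cdot)=w+f(\xi^{k-l},\cdot)+o_p(1)\quad\text{in norm}.
\]
Contracting $f$ with $w$ gives a tensor of norm $o(\|w\|)$, because $f$ is
diffuse. So $\ip{w}{f(\xi^{k-l},\cdot)}=o_p(\|w\|)$. Lemma~\ref{lem:clt}(b) now
gives
\[
\|f(z^{k-l},\cdot)\|^2=(k-l)!/k!+\|w\|^2\{1+o_p(1)\}.
\]
Thus $\PP_u(E')\to1$, a contradiction. This proves \eqref{eq:contr}.

Put $\theta_j=f_j(\mu^{k_j})$, which need not be bounded in $m$. By \eqref{eq:L2}
and \eqref{eq:contr}, $Q_j=\theta_j+f_j(\xi^{k_j})+o_p(1)$. Also
$|\E_uZ_0|\le\eta_m$. By Lemma~\ref{lem:clt}(a), $(Q-\theta,Z_0,z_*)$ has the same
limit law under $\PP_u$ as $(Q,Z_0,z_*)$ has under $\PP_0$. Weak convergence is
uniform over functions with a common bound and Lipschitz constant. Since
$\PP_u(E)<\delta$, we obtain
\begin{equation}\label{eq:bench}
\E_u\varphi_0=\E_u\bar\varphi\le\E\varphi^*(\theta+G_0)+2\delta+o(1).
\end{equation}

\paragraph{4. The regular score acts as a replicate.}
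We show that
\begin{equation}\label{eq:score}
\|g\|-1,\qquad\max_i|g_i|,\qquad m^{-1/2}\sum_ig_i,\qquad
\ip{g}{u}-\ip{v}{\theta}\qquad\text{are all }o_p(1).
\end{equation}
By \eqref{eq:L2} and \eqref{eq:contr}, $\nabla_j=f_j(\xi^{k_j-1},\cdot)+o_p(1)$ in
norm. We may make this substitution in the first three quantities. Write
$2\cdot\one_{\{i\in H\}}=1+\chi_i$. The vectors $(\xi_i,\chi_i)$ are independent,
centered and bounded, so \eqref{eq:L2} applies to them. We first treat $g^\circ$.

\emph{Norm.} Lemma~\ref{lem:clt}(b) with $l=1$ gives
$\|g^\circ\|^2\le2p\sum_jv_j^2/k_j+o_p(1)\le2p+o_p(1)$, and $2p<1$.

\emph{Maximum.} Let $\iota_i$ be the squared norm of the entries of $f_j$ that
involve unit $i$. By hypercontractivity, the fourth moments of the unit blocks of
$f_j(\xi^{k_j-1},\cdot)$ sum to at most $C\sum_i\iota_i^2=o(1)$.

\emph{Sum.} In $m^{-1/2}\sum_i(1+\chi_i)\nabla^x_{j,i}$, the terms with $\chi_i$
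contribute $O_p(m^{-1/2})$ by \eqref{eq:L2}. The other terms are contractions of
$f_j(\xi^{k_j-1},\cdot)$ with the unit vectors that define $Z_0$. They are
$o_p(1)$ by diffuseness if $k_j\ge2$, and by orthogonality to $Z_0$ if $k_j=1$.

\emph{Mean.} We have
\[
\ip{g^\circ}{u}=\sum_jv_j\Bigl\{f_j(z^{k_j-1},\mu)
+\sum_i\chi_i\ip{\nabla_{j,i}}{\mu_i}\Bigr\}.
\]
The first term in braces is $\theta_j+o_p(1)$ by \eqref{eq:contr}. Expand the
second using $z=\mu+\xi$. Its part with $l-1$ factors $\xi$, for $1\le l\le k_j$,
is an off-diagonal form in $(\xi,\chi)$. The coefficients of this form have norm
at most $C\eta_m\|f_j(\mu^{k_j-l},\cdot)\|=o(1)$. Hence the second term is
$o_p(1)$.

Finally, the added signs have entries $O_p(m^{-1/2})$ and sum $O_p(1)$. Their
inner products with $g^\circ$ and $u$ are $O_p(m^{-1/2})$ and $O_p(\eta_m)$. This
proves \eqref{eq:score}.

\paragraph{5. Conclusion.}
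Condition on the clocks, $z$, and the external randomness. This fixes the regular
rule and leaves the assignments with $V_i>p$ independent. Let
$Z'=m^{-1/2}\sum_{i:V_i>p}\{e(A_i)-u_i\}$. Since $u\in\mathcal U_m(\eta_m)$, we
have $Z=\sqrt p\,Z_0+Z'+o_p(1)$.

By \eqref{eq:score} and Lindeberg's theorem, the conditional law of
$(S-\ip{v}{\theta},Z')$ converges in probability to $N(0,1)\otimes N(0,(1-p)I)$.
The first marginal is continuous, so the convergence is uniform over the
thresholds in (S2). Put $\tilde\lambda(y)=\E\lambda(\sqrt p\,y+\sqrt{1-p}\,G_0)$.
For the regular rule,
\[
\E_u[\lambda(Z)\one_{\{\text{(S2)}\}}]
=\E_u[\tilde\lambda(Z_0)\tilde\varpi_\theta(Q)]+o(1)
=\E\tilde\varpi_\theta(\theta+G_0)+o(1).
\]
The last equality uses the limit law in Step 3, the Lipschitz bounds, and
$\E\tilde\lambda(G_0)=1$. By \eqref{eq:gausspower} and \eqref{eq:bench}, this is
at least $\E_u\varphi_0-4\delta-o(1)$. By Lemma~\ref{lem:rare}(i), switching rules
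on $\Omega$ loses at most $\|\lambda\|_\infty\delta$. Since
$\|\lambda\|_\infty\ge1$, the bound of the proposition holds at $u$ for large $m$.
This is the required contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{1. The alternatives and the benchmark.}
Let $c(a)$ be the first coordinate of $e(a)$. Let $X_i$ be uniform on
$\{-1,1\}^{M+1}$, with coordinates indexed by $0,\dots,M$. Under $P_{n,j}$ the
outcomes take values in $\{-1,1\}$, with
\[
\E[Y_i(a)\mid X_i]=b_jn^{-1/2}X_{ij}\,c(a),\qquad
b_0=1,\qquad b_1=\dots=b_M=b:=\sqrt{(2+\varepsilon)\log M}.
\]
Then $dP_a/d\bar P=1+b_jn^{-1/2}X_{ij}Y_ic(a)$, where $Y_i$ is the observed
outcome. Unless stated otherwise, expectations below refer to the null in which
$Y_i$ is an independent fair sign.

For a set $\cI$ of units, let $L_j(\cI)$ be the likelihood ratio of $P_{n,j}$, and
put $\zeta_j(\cI)=n^{-1/2}\sum_{i\in\cI}X_{ij}Y_ic(A_i)$. If $|\cI|/n\to s$, a
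Taylor expansion gives
\begin{equation}\label{eq:lan}
L_j(\cI)=\exp\{b_j\zeta_j(\cI)-b_j^2s/2\}+o_p(1).
\end{equation}
For fixed $M$, the likelihood ratios and these exponentials have bounded moments
of all orders. We may therefore pass to limits inside the expectations below.

Fix $\gamma\in(0,\alpha)$ such that
\[
\delta_1:=\Phi(1-z_{1-\alpha+\gamma})-\Phi(\sqrt{1-\varepsilon}-z_{1-\alpha})>0.
\]
The test $\varphi_n$ computes upper-tail permutation $p$-values for
$\zeta_0,\dots,\zeta_M$ on $n$ units. It rejects if the first is at most
$\alpha-\gamma$ or any other is at most $\gamma/M$. By the normal approximation
after \eqref{eq:perm} and Le Cam's third lemma, its limiting power is at least
$\Phi(1-z_{1-\alpha+\gamma})$ at $j=0$. At $j\ge1$ it is at least
$\Phi(b-z_{1-\gamma/M})$, which tends to one as $M\to\infty$.

Pass to a subsequence with $N_1/n\to s_1$ and $N_2/n\to s_2$. Let $\cF$ now be
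generated by the folds, $W_{[N]}$, $A_{\cI_1}$, the learner's randomness, and the
arm counts in $\cI_2$. Then $\E[\psi_n\mid\cF]\le\alpha$, and the power at
$P_{n,j}$ is $\E[L_j(\cI_1)L_j(\cI_2)\psi_n]$.

\paragraph{2. A small inference fold.}
Given $\cF$, $\zeta_0(\cI_2)$ is asymptotically $N(0,s_2)$. By \eqref{eq:lan} and
the Neyman--Pearson lemma, the power at $j=0$ is at most
$\Phi(\sqrt{s_2}-z_{1-\alpha})+o(1)$. If $s_2\le1-\varepsilon$, the limiting loss
is at least $\delta_1$. From now on, assume $s_1\le1-\varepsilon$ and
$0<s_2\le1/\varepsilon$.

\paragraph{3. An additive statistic detects few directions.}
We construct a $\sigma$-field $\cF'\supset\cF$ and $\cF'$-measurable numbers
$\rho_1,\dots,\rho_M$ such that $\sum_j\rho_j^2\le1+o_p(1)$ and
\begin{equation}\label{eq:few}
\E[\psi_nL_j(\cI_2)\mid\cF']\le
\E[\psi_n\mid\cF']+\min(1,b\sqrt{s_2}\,|\rho_j|)+o_p(1).
\end{equation}
Given $\cF$, the test accepts when $S=\sum_{i\in\cI_2}\ip{g_i}{e(A_i)}$ lies in a
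fixed interval. Pair the units greedily, each time removing two remaining units
with the largest distance $|g_i-g_{i'}|$. Call these distances
$w_1\ge w_2\ge\cdots$, and put $t_k^2=\sum_{l>k}w_l^2$.

Translating all $g_i$ by one vector changes $S$ only by a constant given $\cF$. So
assume $g_i=0$ at the unpaired unit, or at a unit of the last pair if there is
none. The units left after $k$ pairs then satisfy
\[
t_k^2/2\le\sum_i|g_i-\bar g|^2\le\sum_i|g_i|^2\le2t_k^2,
\qquad\max_i|g_i-\bar g|\le w_{k+1}.
\]
Let $K=\lceil\log n\rceil$. In both cases below, $\cF'$ adds the assignments of at
most $K^2$ pairs. Given $\cF'$, the vector $(\zeta_j(\cI_2))_{j\ge1}$ is then still
asymptotically $N(0,s_2I)$, and its mean and covariance converge. In particular,
$\E[L_j(\cI_2)\mid\cF']=1+o_p(1)$.

\emph{Case A: $w_{k+1}\le t_k/\sqrt K$ for some $k\le K^2$.} Take the first such
$k$, and add the assignments of the first $k$ pairs. If $t_k=0$, the test is
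$\cF'$-measurable and we take $\rho=0$. Otherwise let $\rho_j$ be the conditional
correlation of $S$ and $\zeta_j(\cI_2)$. Bessel's inequality gives
$\sum_j\rho_j^2\le1+o_p(1)$. Bolthausen's bound, applied to linear combinations,
shows that the standardized $S$ and $\zeta_j(\cI_2)$ are conditionally
asymptotically jointly normal. Tilting by \eqref{eq:lan} shifts the standardized
$S$ by $b\sqrt{s_2}\rho_j$. This changes the probability of an interval by at most
$\min(1,b\sqrt{s_2}|\rho_j|)+o_p(1)$, which gives \eqref{eq:few}.

\emph{Case B: there is no such $k$.} Then $w_K>0$, and
$t_{k+1}^2\le(1-1/K)t_k^2$ for $k\le K^2$. Hence $t_{K^2}^2\le Ke^{1-K}w_K^2$. Add
the assignments of the first $K^2$ pairs, and let $S'$ be their contribution to
$S$. The remaining units have $|\bar e|=O_p(n^{-1/2})$, so \eqref{eq:perm} gives
$S-S'=O_p(t_{K^2})=o_p(w_K)$.

Given $\cF$, the added assignments are within $o_p(1)$ in total variation of
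i.i.d.\ draws from $\pi$. For such draws, the variable
$\ip{g_i-g_{i'}}{e(A_i)-e(A_{i'})}$ of pair $k$ has second moment $2w_k^2$ and is
bounded by $2Bw_k$. So its absolute value is at least $w_k$ with probability at
least $1/(4B^2)$.

Condition on the unordered assignments within each pair. Then $S'$ is a constant
plus a weighted sum of independent fair signs. With probability $1-o(1)$, at least
$K/(8B^2)$ weights have absolute value at least $w_K/2$. By the Littlewood--Offord
inequality of Erd\H{o}s (1945), $S'$ lies in any given open interval of length
$w_K$ with probability $O(K^{-1/2})$. Apply this at both ends of the acceptance
interval. With probability $1-o(1)$, the decision is unchanged when $S$ is
replaced by the $\cF'$-measurable $S'$. This gives \eqref{eq:few} with $\rho=0$.

\paragraph{4. A small nuisance fold.}
Put $\delta_2=(1-\alpha)/4$. With probability $1-o(1)$, at most
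$2b^2/(\varepsilon\delta_2^2)$ indices have $b\sqrt{s_2}|\rho_j|>\delta_2$.

Under $P_{n,j}$ with $j\ge1$, $\log L_j(\cI_1)$ is asymptotically normal. Its
limiting mean is $b^2s_1/2\le(1-\varepsilon/2)\log M$, and its limiting variance
is at most $2\log M$. So $L_j(\cI_1)>M^{1-\varepsilon/4}$ has probability at most
$32/(\varepsilon^2\log M)+o(1)$ under $P_{n,j}$.

Multiply \eqref{eq:few} by $L_j(\cI_1)$, take expectations, and split according to
this event. We obtain
\[
\frac1M\sum_{j=1}^M\beta_N(\psi_n;P_{n,j})\le\alpha+\delta_2
+\frac{2b^2M^{-\varepsilon/4}}{\varepsilon\delta_2^2}
+\frac{32}{\varepsilon^2\log M}+o(1).
\]
Choose $M$, depending only on $\alpha$ and $\varepsilon$, so that the two
fractions on the right sum to at most $\delta_2$ and
$\Phi(b-z_{1-\gamma/M})\ge1-\delta_2$. The average loss is then at least
$1-\alpha-3\delta_2-o(1)=\delta_2-o(1)$. The theorem follows with
$\delta=\min(\delta_1,\delta_2)$. \qed

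\end{document}
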